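\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{A Model-Independent Causal Limit on Neutron Star Masses in $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GW190814 event has raised the question of how far extended gravity can push neutron stars into the mass gap $2.5-5\,M_\odot$. For $f(R)$ gravity, the existing answers come from numerical integrations of selected models with selected equations of state (EoS). We prove a bound that holds for every theory with $f_R>0$, $f_{RR}>0$ and every causal EoS. A static self-bound star can exceed the causal mass limit of General Relativity (GR) by at most $32\%$, and a star with a realistic envelope by at most $50\%$. These factors do not depend on $f$. With the SLy envelope and an arbitrary causal core, the mass is below $4.7\,M_\odot$. In particular this holds for $f(R)=R+\alpha R^2$ with any $\alpha>0$.
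\end{abstract}

Gravitational wave astronomy has made the maximum mass of neutron stars a test of gravity as well as of dense matter. GW170817 \cite{GW17} disfavours very stiff nuclear matter, while the $2.6\,M_\odot$ secondary of GW190814 \cite{GW19} lies in the gap between known neutron stars and black holes. Extended gravity can support heavier stars than GR with the same matter \cite{YDKS,ACOO20}. It is therefore important to know whether a suitable choice of theory could fill the whole gap.

We consider metric $f(R)$ gravity, with $G=c=1$ and signature $(-+++)$. The action and field equations are
\begin{gather}
{\cal A}=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(R)+{\cal A}_{\rm matter},\\
f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)f_R=8\pi T_{\mu\nu}.
\end{gather}
We assume that $f$ is $C^2$ and that, on the range of curvatures in the solution,
\begin{equation}\label{viable}
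f(0)=0,\qquad f_R(0)=1,\qquad f_R>0,\qquad f_{RR}>0 .
\end{equation}
The two inequalities are the usual conditions against ghosts and the Dolgov--Kawasaki instability. The main example is $f=R+\alpha R^2$ with $\alpha>0$. Put $\Phi=e^\psi=f_R$ and $U=Rf_R-f$. As a function of $\Phi$, the potential $U$ is convex, with $dU/d\Phi=R$ and $U(1)=0$. Hence $0\le U\le(\Phi-1)R$.

We write the metric of a static spherical star as
\begin{equation}
ds^2=\Phi^{-1}\left(-e^{2\nu}dt^2+dl^2+r^2d\Omega^2\right),
\end{equation}
and let a dot denote $r\,d/dl$. For a fluid of energy density $\rho$ and pressure $p$, set $\omega=\rho-p$ and
\begin{gather*}
a=\frac{\dot r}{r},\qquad b=\dot\nu,\qquad q=-\dot\psi,\qquad s=a+b,\\
z=\frac{4\pi r^2\omega}{\Phi^2},\qquad P=\frac{4\pi r^2p}{\Phi^2},\qquad v=\frac{r^2U}{4\Phi^2},\qquad k=\frac{r^2R}{3\Phi},\qquad \Pi=P-v .
\end{gather*}
The metric $\Phi g_{\mu\nu}$ obeys Einstein's equations, sourced by the fluid $(\rho,p)/\Phi^2$ and by a scalar with Lagrangian $-[\frac32(\nabla\psi)^2+U/\Phi^2]/16\pi$. The Tolman--Oppenheimer--Volkoff system is therefore
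\begin{align}
\dot a+sa&=1-z-2v,\label{ea}\\
\dot b+sb&=z+4P-2v,\label{eb}\\
\dot q+sq&=\tfrac23z-\tfrac43P+\tfrac83v-k,\label{eq}\\
y\equiv s^2-1-b^2&=2\Pi+\tfrac34q^2,\label{con}\\
\dot p&=-(\rho+p)(b+\tfrac12q).\label{ep}
\end{align}
The bounds on $U$ give
\begin{equation}\label{convex}
v\ge0,\qquad k\ge\tfrac43v\ \text{ where }\psi>0,\qquad k\le0\ \text{ where }\psi\le0 .
\end{equation}
By a star we mean a fluid ball with a regular centre and $p>0$ inside, surrounded by vacuum, with $a,b,q$ continuous. At infinity $\psi,q,\nu\to0$, $a\to1$ and $rb\to M$. Thus $M$ is the total mass, including the scalaron halo outside the fluid.

How large can $M$ be? Stability of matter and causality require $0\le dp/d\rho\le1$. We accordingly call an EoS \emph{causal} if $\omega$ is a positive nondecreasing function of $p$. Density jumps are allowed. In GR the extremal EoS is $\rho=p+\omega_u$ \cite{RR,Hartle}, and the supremum of its masses over all central pressures is \cite{KSF,LP}
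\begin{equation}\label{MGR}
M_{\rm GR}(\omega_u)=0.08513\,\omega_u^{-1/2}.
\end{equation}
This published constant is the only numerical input to our proof, which uses only that it exceeds $0.085$. Sun and Lattimer \cite{SL} recently revisited the extremal problem by optimal control, and left it open for general modified theories.

For the $R^2$ model, Astashenok, Capozziello, Odintsov and Oikonomou \cite{ACOO21a,ACOO21b} integrated the SLy EoS with a causal core for several values of $\alpha$. They found up to $3.10\,M_\odot$, against $2.97\,M_\odot$ in GR. Such calculations cannot cover all $\alpha$, still less all $f$. Nor is it clear that the stiffest EoS is extremal, since $\rho-3p$ sources the scalaron and softer matter can weaken gravity. The analytic results known to us \cite{TKW,GMN,CC} limit the compactness rather than the mass, and involve the scalar field of the solution. Our result is free of these restrictions.

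\medskip
\noindent\textbf{Theorem.} {\it Let $f$ satisfy \eqref{viable}, let the EoS be causal, and let $\omega_u>0$.

(a) If $\omega\ge\omega_u$ throughout the fluid, then every static spherical star has
\begin{equation}\label{A}
M\le1.32\,M_{\rm GR}(\omega_u).
\end{equation}

(b) If the EoS satisfies
\begin{equation}\label{env}
p\le\frac{\omega}{20}\left(\frac{\omega}{\omega_u}\right)^{1/3}\qquad\text{whenever }\omega<\omega_u,
\end{equation}
then every static spherical star has}
\begin{equation}\label{B}
M\le\tfrac32\,M_{\rm GR}(\omega_u).
\end{equation}

The star need not be stable. Some restriction like \eqref{env} is necessary even in GR, because a stiff enough dilute envelope can be arbitrarily massive. For $\omega_u=4.6\times10^{14}\,{\rm g/cm^3}$, condition \eqref{env} reads $p\le5.8\times10^{14}\,\omega^{4/3}$ in cgs units. This lies above the pressure $4.9\times10^{14}\rho^{4/3}$ of a relativistic electron gas with two baryons per electron. The SLy EoS \cite{DH} obeys it, with $p/\omega\simeq0.046$ at $\omega_u$. Table \ref{tab} evaluates the bounds.

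\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\omega_u$, $10^{14}\,{\rm g/cm^3}$ & $M_{\rm GR}$, $M_\odot$ & Bound (a), $M_\odot$ & Bound (b), $M_\odot$\\
\hline
2.7 & 4.07 & 5.38 & 6.11\\
4.6 & 3.12 & 4.12 & 4.68\\
5.4 & 2.88 & 3.81 & 4.32\\
\hline
\end{tabular}
\caption{Mass bounds for all theories obeying \eqref{viable}. The middle row applies to the SLy envelope with any causal core.}\label{tab}
\end{table}

We now prove the theorem. Steps 1--4 give local inequalities that do not involve $f$; invariant inequalities of this kind go back to Bondi \cite{Bondi}. Steps 5 and 6 absorb the scalaron into a new radial coordinate and compare the core with a GR star. Steps 7 and 8 control what lies outside the core. Derivatives of functions with jumps are understood as distributions. We write $S=re^\nu$, so that $\dot S=sS$.

\medskip
\noindent\emph{Step 1: signs.} Let $\Sigma=z+2v+y=z+2P+\frac34q^2\ge0$. Equation \eqref{ea} says that $\dot a-ab=-\Sigma$. So $ae^{-\nu}$ decreases to $1$, and $a\ge e^\nu$ is bounded away from zero. The function $m=r(1-a^2)/2$ obeys $\dot m=ra(z+P+v+\frac38q^2)$, so $a<1$ away from the centre. Next,
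\[
\dot y=2ay-2b\Sigma-3aq^2\le(2a-\Sigma/a)\,y,
\]
because $2ab=y+1-a^2\ge y$. Hence $ye^\nu/(ar^2)$ is nonincreasing. It tends to zero at infinity, so $y\ge0$. (This argument is borrowed from no-hair proofs \cite{Sud}.) It follows that $b>0$ and $s>1$. Define
\[
s=\cosh\chi,\qquad\sigma=\sinh\chi,\qquad\eta=s-1,\qquad\tau=\tanh\tfrac{\chi}{2}=\frac\eta\sigma,\qquad\mu=\sigma e^{-\chi}.
\]
Then $0<\eta<b\le\sigma$, and \eqref{ea}, \eqref{eb}, \eqref{con} give
\begin{equation}\label{es}
\dot s=4\Pi-\sigma^2=\sigma^2-2b^2-\tfrac32q^2 .
\end{equation}
Where $\psi<0$, \eqref{convex} gives $[S(q+b/3)]^{\textstyle\cdot}\ge S(z+2v)\ge0$. Such a region begins at the centre or at a point with $q\ge0$. Therefore
\begin{equation}\label{neg}
q\ge-b/3\qquad\text{where }\psi<0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the pressure never increases outwards.} By \eqref{ep}, $p$ is a decreasing function of the physical lapse $N=e^{\nu-\psi/2}$. In terms of the physical distance $d\lambda=e^{-\psi/2}dl$, equations \eqref{eb} and \eqref{eq} give
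\[
N_{\lambda\lambda}+\frac{2r_\lambda}{r}N_\lambda={\cal G}(N,\Phi)\equiv N\left[\frac{8\pi(2\rho+3p)}{3\Phi}-\frac16\Big(R+\frac U\Phi\Big)\right].
\]
At fixed $N$, the function ${\cal G}$ is nonincreasing in $\Phi\ge1$, since $R$ increases with $\Phi$ and $\Phi R\ge U$.

Suppose that $N_\lambda<0$ somewhere in the fluid. Since $N$ is largest at the surface, there is an interval $(\lambda_0,\lambda_1)$ on which $N<N_0$, with $N=N_0$ at both ends and $N_\lambda(\lambda_0)=0$. Where $N_\lambda<0$ we have $q<-2b$, so \eqref{neg} implies $\Phi(\lambda_0)\ge1$. As $\nu$ increases outwards, $e^{2\nu}/n^2\ge1$ on the interval for all $n\le N_0$. Hence
\[
{\cal H}=\tfrac12N_\lambda^2+\int_N^{N_0}{\cal G}(n,e^{2\nu}/n^2)\,dn
\qquad\text{obeys}\qquad{\cal H}_\lambda\le-\frac{2r_\lambda}{r}N_\lambda^2 .
\]
This forces ${\cal H}(\lambda_1)<{\cal H}(\lambda_0)=0$, whereas ${\cal H}(\lambda_1)=N_\lambda^2/2\ge0$. So $b+q/2\ge0$ in the fluid, and both $p$ and $\omega$ are nonincreasing.

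\medskip
\noindent\emph{Step 3: a bound on the density.} Let $Z=3b-4\eta$. Step 2 gives $\dot z\le2(a+q)z$. Using \eqref{eb} and \eqref{es}, we find
\begin{align*}
(Z-z)^{\textstyle\cdot}+(3-2a-2q)(Z-z)&\ge8b^2-17b\eta+10\eta^2-2qZ+\tfrac32q^2\\
&=\tfrac32\left(q-\tfrac23Z\right)^2+2b^2-b\eta-\tfrac23\eta^2\ge0,
\end{align*}
since $b\ge\eta\ge0$. Both $Z-z$ and the integrating factor vanish at the centre. Hence, everywhere,
\begin{equation}\label{zZ}
z\le Z=3b-4\eta .
\end{equation}
In particular $b\ge\frac43\eta$, and \eqref{es} gives $\dot\eta\le2\eta-\frac{23}{9}\eta^2$. Therefore
\begin{equation}\label{range}
\eta\le\tfrac{18}{23},\qquad\chi<1.19,\qquad\tau<0.531 .
\end{equation}

\medskip
\noindent\emph{Step 4: a bound on the scalaron gradient.} We claim that
\begin{equation}\label{grad}
q\le\tfrac23\left(b-\sigma\tanh\chi\right)\qquad\text{where }\psi>0\text{ and }q>0 .
\end{equation}
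Consider a maximal interval of this kind, and put $D=b-\frac32q-\sigma^2/s$. By \eqref{convex},
\[
\dot D+sD=2\Pi+\tfrac32k-\frac{4\Pi-\sigma^2}{s^2}\ge2\Big(P-\frac{\Pi}{s^2}\Big)+\frac{\sigma^2-2\Pi}{s^2}\ge0 .
\]
So $SD$ is nondecreasing, and it suffices to check the inner endpoint. If that is the centre, $SD$ vanishes there.

Otherwise $q=0$ at the endpoint, and $\dot q>0$ at points arbitrarily close to it. At these points \eqref{eq} and \eqref{convex} give $0<\dot q+sq\le\frac23(z-2\Pi)$, so $2\Pi\le Z$. In the limit, $b^2+3b\ge\sigma^2+4\eta$. The left side increases with $b$, and at $b=\sigma^2/s$ it falls short of the right side by $\eta^3/s^2$. Thus $D\ge0$ at the endpoint, which proves \eqref{grad}.

\medskip
\noindent\emph{Step 5: comparison with GR.} Let $s>1$ and $\hat a$ be functions of $\hat r\in(0,\hat r_u]$, with $s$ continuous and $\hat a$ bounded below by a positive constant. Assume that at the centre $(s-1)/\hat r^2$ has a finite limit and $\hat a=1+O(\hat r^2)$. Assume also that $s-\hat a\le\sigma$ at $\hat r_u$, and that for some constant $\hat\omega>0$,
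\begin{equation}\label{sub}
\hat r\frac{ds}{d\hat r}\le{\cal F}(s,\hat a)\equiv4s-2\hat a-\frac{s^2+1}{\hat a},\qquad
\hat r\frac{d\hat a}{d\hat r}\le\frac{1-4\pi\hat\omega\hat r^2}{\hat a}-s .
\end{equation}
We show by a sliding argument, in the spirit of \cite{BN}, that
\begin{equation}\label{comp}
\hat r\mu\le M_{\rm GR}(\hat\omega)\qquad\text{at }\hat r=\hat r_u .
\end{equation}

Let $(s_*,a_*)$ be the regular GR solution with $\rho=p+\hat\omega$ and central pressure $p_c\ge-\hat\omega/2$, continued with the same law to negative pressure. It satisfies \eqref{sub} with equalities. Its pressure stays between $-\hat\omega/2$ and $\max(p_c,0)$. So $a_*<1$, and the solution exists as long as $a_*$ stays away from zero.

While $s_*\le s$, we have
\[
\hat r\frac{d(a_*-\hat a)}{d\hat r}\ge-\frac{1-4\pi\hat\omega\hat r^2}{a_*\hat a}\,(a_*-\hat a).
\]
The coefficient tends to $-1$ at the centre, so $a_*\ge\hat a$ and the solution continues. Since ${\cal F}(s,a)$ increases with $a$ for $a\le1\le s$, it then follows that
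\[
\hat r\frac{d(s_*-s)}{d\hat r}\ge\Big(4-\frac{s+s_*}{a_*}\Big)(s_*-s).
\]
This coefficient is $2+O(\hat r^2)$. Hence, if $(s_*-s)/\hat r^2$ is nonpositive on $[0,\hat r_u]$ and vanishes at some point of this interval, it also vanishes at $\hat r_u$.

Now consider the set of $p_c$ for which $s_*\le s$ on $(0,\hat r_u]$. It contains $-\hat\omega/2$, which gives de Sitter space with $s_*<1$. It is closed, and it is bounded above because $(s_*-1)/\hat r^2\to4\pi p_c$. For its largest element, $(s_*-s)/\hat r^2$ must vanish somewhere, since otherwise $p_c$ could be increased. So $s_*=s$ and $a_*\ge\hat a$ at $\hat r_u$.

At that radius $0\le b_*=s-a_*\le\sigma$, so the GR pressure is nonnegative by \eqref{con}. This pressure can cross zero only downwards, so $\hat r_u$ lies within the GR star. Inside any GR star,
\[
(\ln r\mu)^{\textstyle\cdot}=\sigma-b+4e^{-\chi}P/\sigma^2\ge0,
\]
and $r\mu$ equals the mass at the surface. This proves \eqref{comp}.

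\medskip
\noindent\emph{Step 6: the core.} The core is the ball where $\omega\ge\omega_u$, and a subscript $u$ on a radial function marks its boundary value. Let $\tilde q=q$ where $\psi>0$ and $\tilde q=0$ elsewhere. Put
\[
\check r=r\,e^{-\max(\psi,0)},\qquad(\ln\check r)^{\textstyle\cdot}=a+\tilde q .
\]
At zeros of $\psi$, the function $\tilde q$ can jump only downwards. Such jumps preserve all the differential inequalities below (Kato's inequality).

For a constant $\gamma\in[0,\frac12]$, put $a_\gamma=a+q-\gamma(b+q/2)$. Where $\psi>0$, equations \eqref{ea}--\eqref{eq} and \eqref{convex} give
\begin{equation}\label{agamma}
\dot a_\gamma+sa_\gamma\le1-\tfrac13\left[(1+4\gamma)z+(4+10\gamma)P\right]-\tfrac23(1-2\gamma)v .
\end{equation}
In the core we choose
\[
\gamma(p)=\frac{\max(\omega_u-2p,0)}{2\omega_u+5p},\qquad
\hat q=\max\{0,\ \tilde q-\gamma(b+q/2)\},\qquad\hat a=a+\hat q .
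\]
By Step 2, $\dot\gamma\ge0$ and $b+q/2\ge0$, so \eqref{agamma} remains true for this variable $\gamma$. Moreover,
\[
(1+4\gamma)\omega+(4+10\gamma)p\ge\omega_u+4p+2\gamma(2\omega_u+5p)\ge3\omega_u .
\]
We use this where $\hat q>0$, and \eqref{ea} where $\hat q=0$. Since $\check r\le r/\Phi$, we obtain
\begin{equation}\label{ahat}
\dot{\hat a}+s\hat a\le1-4\pi\omega_u\check r^2 .
\end{equation}

Define $\hat r$ by $(\ln\hat r)^{\textstyle\cdot}=\hat a$ and $\hat r_u=\check r_u$. Then
\[
(\ln\check r/\hat r)^{\textstyle\cdot}\le\gamma(b+q/2)=-\frac{\gamma\,\dot p}{\rho+p}.
\]
In the core $\rho+p\ge\omega_u+2p$. Hence $\hat r\le e^\delta\check r$, where
\begin{equation}\label{delta}
\delta=\int_0^{1/2}\frac{(1-2\xi)\,d\xi}{(2+5\xi)(1+2\xi)}=\tfrac95\ln\tfrac94-2\ln2<0.0734 .
\end{equation}
So \eqref{ahat} gives the second inequality of \eqref{sub}, with $\hat\omega=e^{-2\delta}\omega_u$. By \eqref{grad}, $0<s-\hat a\le b\le\sigma$, so \eqref{es} gives the first. Also $\hat a\ge a$, and regularity at the centre is inherited from the star. Step 5 now yields
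\begin{equation}\label{core}
\check r_u\,\mu_u\le e^\delta M_{\rm GR}(\omega_u).
\end{equation}

\medskip
\noindent\emph{Step 7: the halo, and proof of (a).} Put
\[
x=\frac b\sigma,\qquad\check b=b-\tilde q,\qquad\check x=\frac{\check b}{\sigma},\qquad Y=\check r\,\sigma\,e^{-\chi\check x}.
\]
By \eqref{grad}, $\check x>0$. At infinity $\liminf Y\ge M$, because $\sigma\ge b$. Equation \eqref{ea}, or \eqref{agamma} with $\gamma=0$, combined with \eqref{es}, gives $\dot{\check b}+s\check b\ge4\Pi$. Together with $\dot\chi=4\Pi/\sigma-\sigma$, this implies
\begin{equation}\label{Y}
(\ln Y)^{\textstyle\cdot}\le\frac{4C\,\Pi}{\sigma^2},\qquad C=s-\chi\sigma+(\chi s-\sigma)\check x .
\end{equation}
Here $C>0$, since $\chi\tanh\chi<1$ by \eqref{range}.

We distinguish two cases on the boundary of the core. In \emph{case I}, $\psi>0$ and $q>0$, so \eqref{grad} holds. \emph{Case II} covers all other possibilities, and there
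\begin{equation}\label{II}
\check b\ge b,\qquad\sigma^2\le\tfrac{13}{12}\check b^2+2P .
\end{equation}
For $\psi>0$ and $q\le0$ this follows directly from \eqref{con}. For $\psi\le0$ we must have $q\le0$. Indeed, outside the core $z\ge2P$, so $Sq$ is nondecreasing while $\psi\le0$, and a positive $q$ would prevent $\psi$ from returning to zero. Then \eqref{neg} gives $\frac34q^2\le b^2/12$, and \eqref{II} follows.

Under hypothesis (a), the core is the whole star. Outside it $\Pi=-v\le0$, so
\[
M\le Y_u=\check r\mu\,e^{\chi(1-\check x)}\big|_u .
\]
In case II, \eqref{II} gives $\chi(1-\check x)\le0.04\chi<0.05$. In case I we have $q\le\frac23b$, so $\sigma^2\le b^2+\frac34q^2\le(b+q/4)^2$. Thus $\sigma-b\le q/4$, and \eqref{grad} gives
\[
\sigma-\check b\le\tfrac57\left(\sigma-b+\tfrac32q\right)\le\tfrac57\,\sigma(1-\tanh\chi).
\]
The maximum of $\chi(1-\tanh\chi)$ is the root $h$ of $he^{h+1}=1$, and $h<0.2785$. So $\chi(1-\check x)<0.199$ in both cases. With \eqref{core} and $e^{0.0734+0.199}<1.32$, this proves \eqref{A}.

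\medskip
\noindent\emph{Step 8: the envelope, and proof of (b).} Put $w=1-x\in[0,1)$ and $W=Y\exp(w^{5/4})$. We first show that, outside the core, $W$ cannot increase where $W\ge\frac32M_{\rm GR}$. By \eqref{eb} and \eqref{es},
\[
\dot x=\frac{z+2v}{\sigma}+4X(\sigma-sx),\qquad X\equiv\frac{\Pi}{\sigma^2}.
\]
If $X\le0$, then $v\ge-\Pi$ and $x\ge\frac43\tau\ge\frac12\tanh\chi$ give $\dot x\ge0$. So $\dot W\le0$ by \eqref{Y}.

If $X>0$, then \eqref{con} gives $X\le w$ and $\check x\le\sqrt{7/3}<1.53$. The function $s-\chi\sigma+1.53(\chi s-\sigma)$ has derivative $\chi(1.53\sigma-s)$, so its maximum on $[0,1.19]$ is at an endpoint. This gives $C\le1.01$. Also $\dot x\ge z/\sigma-4xX$.

We have $\check r\sigma\ge W\exp(-w^{5/4})$ and $\frac32\sqrt{4\pi\omega_u}\,M_{\rm GR}>0.4519$. Condition \eqref{env} therefore yields
\[
\frac z\sigma\ge(20X)^{3/4}\left(4\pi\omega_u\check r^2\sigma^2\right)^{1/4}\ge6.35\,X^{3/4}\exp\left(-\tfrac12w^{5/4}\right).
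\]
With $\zeta=w^{1/4}\ge X^{1/4}$, we conclude that
\[
(\ln W)^{\textstyle\cdot}\le X\left[4.04+5\zeta-5\zeta^5-7.9\,e^{-\zeta^5/2}\right]<0 .
\]
The last inequality follows from the tangent bound $7.9\,e^{-\zeta^5/2}\ge7.69-3.08\,\zeta^5$ and from $5\zeta-1.92\,\zeta^5\le3.4$.

Hence $M\le\max(\frac32M_{\rm GR},W_u)$. If there is no core, we start from $W=0$ at the centre and are done. Otherwise, all quantities from now on are evaluated on the boundary of the core, where
\[
W=\check r\mu\,e^E,\qquad E=\chi(1-\check x)+w^{5/4}.
\]
There \eqref{zZ} and \eqref{env} give $4\pi\omega_u\check r^2\le Z$ and $2P\le Z/10$, with $Z=\sigma(3x-4\tau)$. In view of \eqref{core}, $\ln\frac32-\delta>0.332$ and $0.4519^2>0.204$, it suffices to show that
\begin{equation}\label{goal}
E\le0.332\qquad\text{or}\qquad\mu^2Z\,e^{2E}\le0.204 .
\end{equation}

In case I, \eqref{grad} gives $x\ge\tanh\chi$ and $1-\check x\le\frac23(1-\tanh\chi)+\frac13w$. With \eqref{con}, this yields
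\begin{gather}
\chi(1-\check x)\le0.186+\tfrac13\chi w,\label{I1}\\
1-x^2\le\tfrac13(x-\tanh\chi)^2+\frac{3x-4\tau}{10\,\sigma}.\label{I2}
\end{gather}
In case II, \eqref{II} gives $\sigma-\sqrt{13/12}\,\check b\le Z/[10(\sigma+b)]\le0.15-0.2\tau$. Therefore
\begin{equation}\label{II2}
\chi(1-\check x)\le0.04\chi+0.15-0.2\tau .
\end{equation}
The right side decreases with $\chi$ in the range \eqref{range}, so \eqref{I1} holds in case II as well. We shall also use
\[
\frac{\mu^2\sigma}{\tau^2}=\frac{8\tau}{(1+\tau)^5(1-\tau)},
\]
which increases with $\tau$ and is below $1.08$ in the range \eqref{range}. Three possibilities remain.

(i) $\chi\le0.55$, in either case. By \eqref{I1} and $w^{5/4}\le w$, we have $2E\le0.372+2.37w$. Maximising over $w$ gives
\[
\mu^2Ze^{2E}\le\mu^2\sigma\,(3-4\tau-3w)\,e^{0.372+2.37w}\le\frac{3}{2.37}\,\mu^2\sigma\,e^{1.742-3.16\tau}.
\]
The last expression increases with $\tau$, because $2/\tau>3.16$. At $\chi=0.55$ it is below $0.200$.

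(ii) $\chi\ge0.55$, case I. The right side of \eqref{I2} increases with $x$ and decreases with $\chi$. At $(x,\chi)=(0.84,0.55)$ it is below $0.289$, while the left side is $0.2944$. So $w<0.16$. For $\chi\le0.8$, \eqref{I1} then gives $E<0.186+0.043+0.102=0.331$. At $(x,\chi)=(0.9,0.8)$ the right side of \eqref{I2} is below $0.152$, while the left side is $0.19$. So for $\chi\ge0.8$ we have $w<0.1$ and $E<0.29$.

(iii) $\chi\ge0.55$, case II. By \eqref{II2}, $E\le0.12+w^{5/4}$, which is below $0.324$ if $w\le0.28$. For $w\ge0.28$, we use $\mu^2Z\le1.08\,\tau^2(3x-4\tau)\le0.27x^3$. Since $x^3\exp(2w^{5/4})$ increases with $x$,
\[
\mu^2Ze^{2E}\le0.27\,(0.72)^3\,e^{0.648}<0.193 .
\]

This establishes \eqref{goal} and completes the proof. \hfill$\square$

\medskip
The proof shows why the freedom in $f$ cannot produce arbitrarily heavy stars. Gravity is weakened where $f_R>1$, but convexity of $f$ and causality tie the gradient of $f_R$ to the metric through \eqref{grad}. Inside the core this can raise the mass limit by a factor of at most $e^\delta<1.08$, however large $f_R$ becomes near the centre. The halo of a self-bound star contributes a further factor of at most $e^{0.199}<1.23$. The function $f$ enters only through the inequalities \eqref{viable}, so the coupling $\alpha$ of the $R^2$ model drops out.

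The EoS used in \cite{ACOO21b}, with any core sound speed up to that of light, is covered by the middle row of Table \ref{tab}. So is any other causal continuation of SLy, including one with phase transitions. For all of them,
\begin{equation}
M<4.7\,M_\odot
\end{equation}
in every theory obeying \eqref{viable}. As in GR \cite{BW}, the bound rises if the known EoS is trusted only to a lower density.

We do not claim that the factors $1.32$ and $3/2$ are optimal. The excess over GR found in \cite{ACOO21b} for the stiffest core is about $4\%$, and the exact supremum over $f$ remains to be determined. The theorem does not treat rotation or theories that violate \eqref{viable}. Within its scope, it settles the question about the top of the mass gap. If cold matter obeys \eqref{env} up to $\omega_u=4.6\times10^{14}\,{\rm g/cm^3}$, a static spherical object heavier than $4.7\,M_\odot$ cannot be a neutron star in any of these theories.

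\begin{thebibliography}{99}
\bibitem{GW17} B. P. Abbott et al., Phys. Rev. Lett. 119, 161101 (2017).
\bibitem{GW19} R. Abbott et al., Astrophys. J. Lett. 896, L44 (2020).
\bibitem{YDKS} S. S. Yazadjiev, D. D. Doneva, K. D. Kokkotas and K. V. Staykov, JCAP 06, 003 (2014), arXiv:1402.4469.
\bibitem{ACOO20} A. V. Astashenok, S. Capozziello, S. D. Odintsov and V. K. Oikonomou, Phys. Lett. B 811, 135910 (2020).
\bibitem{RR} C. E. Rhoades and R. Ruffini, Phys. Rev. Lett. 32, 324 (1974).
\bibitem{Hartle} J. B. Hartle, Phys. Rep. 46, 201 (1978).
\bibitem{KSF} S. Koranda, N. Stergioulas and J. L. Friedman, Astrophys. J. 488, 799 (1997).
\bibitem{LP} J. M. Lattimer and M. Prakash, arXiv:1012.3208, Table 2.
\bibitem{SL} B. Sun and J. M. Lattimer, arXiv:2612.43228.
\bibitem{ACOO21a} A. V. Astashenok, S. Capozziello, S. D. Odintsov and V. K. Oikonomou, Phys. Lett. B 816, 136222 (2021), arXiv:2103.04144.
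\bibitem{ACOO21b} A. V. Astashenok, S. Capozziello, S. D. Odintsov and V. K. Oikonomou, arXiv:2106.01234.
\bibitem{TKW} T. Tsuchida, G. Kawamura and K. Watanabe, arXiv:gr-qc/9802049.
\bibitem{GMN} R. Goswami, S. D. Maharaj and A. M. Nzioki, arXiv:1506.04043.
\bibitem{CC} R. Carpio Fern\'andez and \'A. de la Cruz-Dombriz, arXiv:2501.07933.
\bibitem{DH} F. Douchin and P. Haensel, Astron. Astrophys. 380, 151 (2001).
\bibitem{Bondi} H. Bondi, Proc. R. Soc. Lond. A 282, 303 (1964).
\bibitem{Sud} D. Sudarsky, Class. Quantum Grav. 12, 579 (1995).
\bibitem{BN} H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. 22, 1 (1991).
\bibitem{BW} D. Blaschke and A. Wojcik, arXiv:2604.03204.
\end{thebibliography}

\end{document}
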